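\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Ignition and complete fuel conversion in an active bright vector soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An engine has to start before it can run. A bright vector soliton in a two-component condensate can act as an engine, lifting itself against a force $G$ with its own spin energy when a helical Rabi coupling of strength $\Gamma$ is applied. The evidence for this has been numerical and variational. Here we prove it for the full Gross-Pitaevskii field at weak coupling. For every load below an explicit multiple of $\Gamma^{4/3}$, a fully polarized soliton launched above the critical speed ignites by itself, climbs at that speed, and turns all but a fraction $O(\Gamma^{1/3})$ of its spin energy into work. The estimates include radiation, and they do not deteriorate however long the climb lasts. The exponent $4/3$ is sharp: ignition is governed by the universal equation of autoresonance, and it fails far below the stall force, which is of order $\Gamma$. We also find how much fuel a push-started soliton can use under heavier loads, and we extend the ignition theorems to an open set of unequal scattering lengths.
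\end{abstract}

\maketitle

\section{I. Introduction}

A useful engine must start, hold together while it works, and use up its fuel. In a mechanical model with few degrees of freedom these requirements can be examined in a phase portrait. An engine made of a continuous medium is harder to understand, because it has infinitely many modes into which the fuel energy could leak.

Eichmann and Anglin \cite{EA} have proposed such an engine, consisting of one bright soliton in a two-component Bose-Einstein condensate. Its fuel is the Zeeman energy $\Omega$ of its atoms. A Rabi coupling with wave number $K$ gives an atom an upward kick whenever its spin flips down, and this process is resonant when the soliton moves at the speed $P_c=\Omega/K$. In their simulations the soliton locks to this speed and climbs a linear potential. They explain the effect with a rigid variational ansatz, which reduces the field to the `Hamiltonian daemon' of Gilz, Thesing and Anglin \cite{Daemon}. In this paper we prove that the field itself performs the whole cycle, and we determine the loads under which it starts.

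\subsection{I.1 The ignition problem}

The coupling that holds the soliton in resonance has an energy of order $\Gamma\ll1$. A deformation of the soliton with this small energy could therefore be enough to stop the engine, and such deformations must be excluded for the long time $K/G$, during which the spin reverses completely. The start is especially delicate, because the force exerted by the coupling vanishes when all atoms have the same spin. Ref.~\cite{EA} gives the necessary condition $G<K\Gamma_K/2$ for running, where $\Gamma_K$ is the coupling averaged over the soliton. It also reports that ignition sometimes fails when this condition holds, and that the soliton then partly breaks up.

Other work on daemons has treated capture probabilities \cite{Separatrix}, dissipation \cite{Environment} and refuelling \cite{Hungry}, for engines with few degrees of freedom. There adiabatic invariance predicts that a fuller depot is emptied more completely \cite{Daemon,Hungry}. The soliton model is equivalent to a condensate with Raman spin-orbit coupling, whose moving solitons have been studied numerically and variationally \cite{Xu,Wen}. Capture from rest by a swept drive is known as autoresonance, and its threshold drive scales as the $3/4$ power of the sweep rate \cite{Fajans,Kalyakin}. This law has also been found for transitions between modes of trapped condensates \cite{Batalov}.

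Rigorous results for the field equation include effective particle dynamics for scalar solitons \cite{FGJS,HZ}, the long-time conservation of a soliton's mechanical energy in a weak localized potential \cite{BM}, and adiabatic theorems for ground states in external potentials \cite{GG,BS}. They do not cover capture into a resonance whose restoring force vanishes with the perturbation.

We take the decomposition of the field from \cite{Weinstein,FGJS,HZ}, and the momentum balance and the `tilted washboard' energy from \cite{Daemon}. The new step is to build a washboard energy from the \emph{exact} field energy, in such a way that every error of the particle approximation enters multiplied by $G$. Errors then accumulate in proportion to the fuel spent, regardless of how much time has passed.

\subsection{I.2 Paper outline}

In section II we define the model, state our two main theorems, and compare them with the simulations of \cite{EA}. In section III we derive the daemon equations with bounds on their errors, and use them to prove the theorems. In section IV we turn to heavier loads, braking, and unequal scattering lengths. Section V summarizes the results and their limits.

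\section{II. The ideal active soliton}

\subsection{II.1 Setup}

\subsubsection{(a) Field equation}

In the dimensionless units of \cite{EA}, the spinor $\Psi=(\Psi_+,\Psi_-)^{\mathsf T}$ has unit norm and obeys
\begin{equation}\label{GPE}
i\dot\Psi=-\frac12\Psi''-(\Psi^\dagger\Psi)\Psi+GX\Psi+\frac{\Omega}{2}\sigma_z\Psi+\hat\Gamma\Psi,
\qquad
\hat\Gamma=\frac\Gamma2\begin{pmatrix}0&e^{-iKX}\\ e^{iKX}&0\end{pmatrix},
\end{equation}
with $G,K,\Gamma>0$. Our $\Gamma$ is called $\Gamma_0$ in \cite{EA}. We choose the helicity so that a flip from $+$ to $-$ pushes the atom uphill, as in the reduced equations of that paper; the sign printed in its Eq.~(6) would put the resonance at $-\Omega/K$.

In a freely falling frame the term $GX$ disappears and the coupling remains smooth and bounded. Standard theory \cite{Cazenave} therefore gives a unique global solution for initial data in the Sobolev space $H^1$, obeying the usual balance laws. We write $\|\cdot\|$ for the $H^1$ norm, $\|\cdot\|_2$ for the $L^2$ norm, and $\langle u,v\rangle=\int u^\dagger v$.

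The spent fuel fraction, the mean velocity and the unperturbed energy are
\begin{equation}
n=\|\Psi_-\|_2^2,\qquad P=\im\langle\Psi,\Psi'\rangle,\qquad H_0=\frac12\int\dd X\left(|\Psi'|^2-|\Psi|^4\right).
\end{equation}
The soliton profile $\phi(x)=\frac12\,\mathrm{sech}(x/2)$ has $H_0=-1/24$. We measure all deformation and radiation by the excitation energy
\begin{equation}
W=H_0-\tfrac12P^2+\tfrac1{24}\ \ge 0 .
\end{equation}
We show below that when $W$ is small, the field in its rest frame is within $O(\sqrt W)$ in $H^1$ of an exact soliton. We call the position of that soliton $Q$.

The quantity $P-Kn+GT$ is exactly conserved. Hence
\begin{equation}\label{mideal}
m=n-\frac{P-P_c}{K}=\frac GK\,(T-T_0),\qquad P_c=\frac\Omega K,
\end{equation}
for a constant $T_0$. We use $m$ as our clock. For $0\le m\le1$ it is the fuel that a perfect engine would have spent if it had started at time $T_0$.

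\subsubsection{(b) Initial state}

We launch a fully fuelled soliton above the critical speed, allowing a small arbitrary imperfection $\zeta$ that preserves the norm:
\begin{equation}\label{initial}
\Psi(X,0)=e^{iP_0X}\left[\begin{pmatrix}\phi(X)\\0\end{pmatrix}+\zeta(X)\right],\qquad \|\zeta\|\le\Gamma .
\end{equation}
The numbers $K>0$ and $P_0-P_c>0$ are arbitrary but fixed.

\subsubsection{(c) The ignition parameter}

The outcome will depend on
\begin{equation}\label{mu}
\mu=\frac{K\Gamma_K}{2(KG)^{3/4}},\qquad \Gamma_K=\frac{\pi K\,\Gamma}{\sinh\pi K}.
\end{equation}
For $\mu\ge0$ let $a_\mu(\tau)$ be the solution of the autoresonance equation
\begin{equation}\label{AR}
i\frac{\dd a}{\dd\tau}=(|a|^2-\tau)a+\mu,\qquad a=O(1/|\tau|)\ \text{ as }\tau\to-\infty .
\end{equation}
Its existence and uniqueness are checked in section III.2(a). Its energy is
\begin{equation}\label{ARenergy}
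\mathcal E(\tau)=\tfrac12\left(|a_\mu|^2-\tau\right)^2+2\mu\,\re a_\mu=\frac{\tau^2}2-\int_{-\infty}^\tau|a_\mu|^2 .
\end{equation}
We call $\mu$ \emph{escaping} if $a_\mu$ is bounded, and \emph{capturing} if $\mathcal E(\tau)<-4$ at some $\tau\ge0$. The second condition holds whenever $a_\mu$ phase-locks in the usual sense, $a_\mu\sim-\sqrt\tau$ with $|a_\mu|^2-\tau=o(\tau^{1/4})$, because then $\mathcal E\to-\infty$.

Throughout, $C$ and $c$ are positive constants that may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$. Constants may depend on $K$, on $P_0-P_c$, and on a fixed or limiting value of $\mu$ when one is specified. They are otherwise independent of $\Gamma$, $G$ and $\Omega$.

\subsection{II.2 Main results}

\begin{theorem}[Ignition and complete conversion]\label{T1}
Let $\mu\ge7$, which means
\begin{equation}\label{load}
0<G\le K^{1/3}\left(\Gamma_K/14\right)^{4/3},
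\end{equation}
or let $\mu$ be fixed at any capturing value. For $\Gamma\le c$ there is an $m_*$ with $1-m_*\asymp\Gamma^{1/3}$ such that every solution of \eqref{GPE} and \eqref{initial} behaves as follows.

(i) Approach. For $m\le0$ we have $n\le C\Gamma^{2/3}$ and $W\le C\Gamma^{4/3}$.

(ii) Climb. For $0\le m\le m_*$,
\begin{equation}\label{climb}
|P-P_c|=K|n-m|\le C\Gamma^{7/12},\qquad W\le C\Gamma^{7/6},
\end{equation}
and the work done is
\begin{equation}\label{work}
G\,[Q(T)-Q(T_0)]=\Omega m+O(\Gamma).
\end{equation}

(iii) Exhaustion. For all $m\ge m_*$ we have $1-n\le C\Gamma^{1/3}$ and $W\le C\Gamma^{1/3}\left(\Gamma^{1/3}+|m-1|\right)$.
\end{theorem}

The soliton thus gains the ideal height $\Omega/G$ up to a relative error that vanishes with $\Gamma$, and it arrives intact. Since \eqref{load} puts no lower bound on $G$, the climb can be arbitrarily long at a fixed coupling.

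\begin{theorem}[Failed ignition]\label{T2}
Let $G\to0$ while $\mu$ tends to an escaping value. Every value in $[0,1/7]$ is escaping. Then, eventually, every solution of \eqref{GPE} and \eqref{initial} satisfies
\begin{equation}\label{fail}
n\le C\left(G^{1/2}+G^{-1/2}m^3\right)\qquad\text{for }0\le m\le cG^{1/4},
\end{equation}
and at the end of this interval $P_c-P\asymp G^{1/4}$. If the velocity ever returns to $P_c$ afterwards, then $W\ge cG^{1/2}$ at its first return.
\end{theorem}

The resonance has a width $O(\Gamma^{1/2})$ in velocity, while in Theorem~\ref{T2} we have $G^{1/4}\ge c\Gamma^{1/3}$. The soliton therefore falls through the resonance, and far beyond it, with its depot almost full.

\subsection{II.3 Parameter regimes}

The two theorems show that the largest load under which a full soliton starts by itself is of order $\Gamma^{4/3}$. In particular, let $G$ be any fixed fraction of the stall force $K\Gamma_K/2$. Then $\mu\asymp\Gamma^{1/4}\to0$, and ignition fails at weak coupling, however small that fraction is.

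Published numerical solutions of \eqref{AR} show a single transition from bounded to phase-locked behavior, at $\mu\approx0.41$ \cite{Grosfeld,Barth}. Our proofs do not use this value. If it is accepted, our theorems locate the ignition threshold of the field at
\begin{equation}
G_{\rm ign}\approx K^{1/3}\left(\Gamma_K/0.82\right)^{4/3}.
\end{equation}
Ref.~\cite{EA} compares two couplings at $K=1$. With the load $G=1/1600$ of its section II, the stronger coupling $\Gamma_K=\pi^2/800$ has $\mu=1.56$, and it ignited for all initial phases. The weaker coupling $\Gamma_K=\pi^2/3200$ has $\mu=0.39$, almost at the threshold, and its outcome depended on the phase of a small initial admixture of $\Psi_-$. This is only a consistency check, since our theorems are asymptotic and we have not computed how small $\Gamma$ must be.

\section{III. Controlled reduction to the daemon}

\subsection{III.1 Evolution of the soliton parameters}

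\subsubsection{(a) The soliton family}

The proof does not use integrability. It needs only four properties of $H_0$, which we state in a form that will also serve in section IV.2.

\medskip
\noindent(R1) For $z\in\mathbb C^2$ with $|z|$ near $1$ there are stationary states $\Phi_z=(z_+\phi_+,z_-\phi_-)^{\mathsf T}$, at which $\delta H_0/\delta\Psi^\dagger=\omega\Phi_z$ with $\omega=\mathrm{diag}(\omega_+,\omega_-)$. The profiles $\phi_\pm$ are real, even and normalized. They and $\omega_\pm$ depend smoothly on $N_\pm=|z_\pm|^2$, up to $N_\pm=0$, the profiles in exponentially weighted Sobolev spaces.

\medskip
Stationarity gives $\omega_\pm=\partial H_0[\Phi_z]/\partial N_\pm$. On the segment $N_-=n$, $N_+=1-n$ we define
\begin{equation}
e(n)=H_0[\Phi_z],\qquad \kappa(n)=\int\dd x\,\phi_+\phi_-\cos Kx,
\end{equation}
so that $e'=\omega_--\omega_+$. Let $\mathcal L$ be the linearization of $\delta H_0/\delta\Psi^\dagger-\omega\Psi$ at $\Phi_z$. Let $\mathcal T_z$ be the real span of $\Phi_z'$, of $ix\Phi_z$, and of the derivatives $\dd\Phi_z[b]$ with respect to $z$ in the directions $b\in\mathbb C^2$. We call $\eta$ \emph{transverse} if $\im\langle\xi,\eta\rangle=0$ for all $\xi\in\mathcal T_z$.

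\medskip
\noindent(R2) Every normalized field has $H_0\ge e(n)$. Any normalized sequence with $H_0-e(n)\to0$ approaches the translates of the family $\Phi_z$ in $H^1$.

\medskip
\noindent(R3) For transverse $\eta$ we have $\re\langle\eta,\mathcal L\eta\rangle\ge c\|\eta\|^2$.

\medskip
\noindent(R4) On $[0,1]$ we have $\kappa>0$ and $K^2+e''>0$.

\medskip
In the ideal model $\phi_\pm=\frac12\sqrt N\,\mathrm{sech}(Nx/2)$ with $N=|z|^2$. Thus $e=-1/24$ and $\Gamma\kappa=\Gamma_K$, and (R1) and (R4) hold.

For (R2), note that the scalar function $|\Psi|$ has no more energy than $\Psi$. Normalized minimizing sequences of the scalar problem converge to $\phi$ in $H^1$, up to translations and phases \cite{CL}. After translation a minimizing sequence of spinors is therefore tight in $L^2$ and bounded in $H^1$. A subsequence converges in $L^2\cap L^4$ to a minimizer, and then in $H^1$ because the energies converge. The limit is $\phi\chi$ with $|\chi(x)|=1$. Its energy exceeds $-1/24$ by $\frac12\int\phi^2|\chi'|^2$, so $\chi$ is constant.

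For (R3) we rotate the spin so that $z=(1,0)^{\mathsf T}$, and put
\begin{equation}
L_-=-\tfrac12\partial_x^2+\tfrac18-\phi^2,\qquad L_+=L_--2\phi^2 .
\end{equation}
Then $\mathcal L$ acts as $L_+$ on $\re\eta_+$, and as $L_-$ on $\im\eta_+$ and on $\eta_-$. Transversality means that $\re\eta_+\perp\phi,x\phi$, that $\im\eta_+\perp\phi',(x\phi)'$, and that $\eta_-\perp\phi$. Weinstein \cite{Weinstein} proved that under the first four conditions the form in $\eta_+$ is at least $c\|\eta_+\|^2$. The same holds for $\eta_-$, because $\phi$ is the simple, isolated ground state of $L_-$, with eigenvalue zero. The bound extends to $|z|$ near $1$ by scaling.

\subsubsection{(b) Exact balance laws}

In general we set $W=H_0-P^2/2-e(n)$. Applying (R2) to $e^{-iPX}\Psi$ shows that $W\ge0$. The coupling energy is $\Gamma\,\re Z$, where
\begin{equation}
Z=\int\dd X\,\Psi_+^*\Psi_-e^{-iKX},\qquad |Z|\le\sqrt{n(1-n)} .
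\end{equation}
The balances of population, momentum and energy are
\begin{equation}\label{balance}
\dot n=-\Gamma\,\im Z,\qquad \dot P=-G+K\dot n,\qquad \frac{\dd}{\dd T}\left(H_0-\Omega n+\Gamma\,\re Z\right)=-GP .
\end{equation}
We introduce
\begin{equation}
f(n)=\tfrac12K^2n^2+e(n)-e(0)-e'(0)n,\qquad \lambda=\Omega-e'(0)-K(P-Kn).
\end{equation}
By (R4) the function $f$ is uniformly convex, with $f(0)=f'(0)=0$. The detuning $\lambda$ starts at $-K(P_0-P_c)+O(\Gamma)$ and obeys $\dot\lambda=KG$. With $P_c(n)=[\Omega-e'(n)]/K$ we have
\begin{equation}\label{detuning}
K\,[P-P_c(n)]=f'(n)-\lambda .
\end{equation}
Subtracting $(P-Kn)^2/2+e(0)$ from the energy in \eqref{balance} gives the exact law
\begin{equation}\label{F}
F=f(n)-\lambda n+W+\Gamma\,\re Z,\qquad \frac{\dd F}{\dd\lambda}=-n .
\end{equation}

For $0\le\lambda\le f'(1)$ we define $m$ by $f'(m)=\lambda$, which agrees with \eqref{mideal} in the ideal model. Then $\dot m=KG/f''(m)$. We put
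\begin{equation}
y=n-m,\qquad D=f(n)-f(m)-f'(m)y\asymp y^2 ,
\end{equation}
and note that $P=P_c(m)+Ky$. For $E=F+\lambda m-f(m)$, Eq.~\eqref{F} becomes
\begin{equation}\label{E}
E=D+W+\Gamma\,\re Z,\qquad \frac{\dd E}{\dd m}=-f''(m)\,y .
\end{equation}

\subsubsection{(c) The daemon equation and its error}

\begin{lemma}
While $W$ is below a small constant, the field can be written as $\Psi=e^{iVx}(\Phi_z+\eta)(x)$, with $x=X-Q$, with $\eta$ transverse, and with $\|\eta\|^2\asymp W$. The spin coherence $Y=z_+^*z_-e^{-iKQ}$ satisfies
\begin{equation}\label{static}
|Y|^2\le n,\qquad |Y|^2=n(1-n)+O(W),\qquad Z=\kappa(n)Y+O(\sqrt W).
\end{equation}
Moreover $\dot Q=P+O(W+\Gamma^2)$, and
\begin{equation}\label{Y}
i\dot Y=\left[f'(n)-\lambda+\Gamma\kappa'(n)\,\re Y\right]Y+\tfrac12\Gamma\kappa(n)(1-2n)+O(W+\Gamma^2).
\end{equation}
\end{lemma}

\begin{proof}
We abbreviate $\Phi_z$ to $\Phi$. Since the profiles are real and normalized,
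\[
\im\langle\dd\Phi[b],\dd\Phi[\tilde b]\rangle=\im b^\dagger\tilde b,\qquad \im\langle\Phi',ix\Phi\rangle=-|z|^2/2,
\]
and the mixed products vanish by parity. The form $\im\langle\cdot,\cdot\rangle$ is thus nondegenerate on $\mathcal T_z$. By (R2) and the implicit function theorem the decomposition exists, and $\|\eta\|$ is at most $C$ times the distance to the soliton family in the rest frame. The parameters are $C^1$ in time, because they are determined by pairing $\Psi$ with smooth, exponentially decaying functions.

Transversality gives $\|\Psi_\pm\|_2^2=|z_\pm|^2+\|\eta_\pm\|_2^2$ and $P=V+O(\|\eta\|^2)$. With $w=\Phi+\eta$ it follows that
\begin{align*}
H_0[\Psi]-\tfrac12P^2&=H_0[w]+O(\|\eta\|^4)=H_0[\Phi]+\sum_\pm\omega_\pm\|\eta_\pm\|_2^2+\re\langle\eta,\mathcal L\eta\rangle+O(\|\eta\|^3),\\
e(n)&=H_0[\Phi]+\sum_\pm\omega_\pm\|\eta_\pm\|_2^2+O(\|\eta\|^4).
\end{align*}
By (R3), therefore,
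\begin{equation}\label{coercive}
W=\re\langle\eta,\mathcal L\eta\rangle+O(\|\eta\|^3)\asymp\|\eta\|^2 ,
\end{equation}
and \eqref{static} follows.

The field equation for $w$ is
\[
i\dot w=\frac{\delta H_0}{\delta w^\dagger}+Sw+i(\dot Q-V)w'+(\dot V+G)xw+\hat\Gamma w,
\]
where $S=\Omega\sigma_z/2+V^2/2-V\dot Q+GQ$ is real, diagonal and independent of $x$. With $\beta=i\dot z-(\omega+S)z$ it becomes
\[
\dot\eta=-i(\omega+S)\eta-i\mathcal L\eta+(\dot Q-V)w'-i(\dot V+G)xw-\dd\Phi[-i\beta]-i\hat\Gamma w+O(\|\eta\|^2).
\]
We now differentiate $\im\langle\xi,\eta\rangle=0$, taking for $\xi$ the functions $\Phi'$, $ix\Phi$, and $\dd\Phi[b]$ with $|b|=1$ and $i\dot b=(\omega+S)b$. The family is covariant under the two phase rotations, so $\dot\xi=-i(\omega+S)\xi+O(|\beta|)$. The terms with $\omega+S$ therefore cancel exactly.

The term with $\mathcal L\eta$ vanishes as well. Indeed $\mathcal L$ is symmetric for $\re\langle\cdot,\cdot\rangle$, and the identities
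\[
\mathcal L\Phi'=0,\qquad \mathcal L(ix\Phi)=-i\Phi',\qquad \mathcal L\,\dd\Phi[b]=\dd\omega[b]\,\Phi
\]
show that $-i\mathcal L$ maps $\mathcal T_z$ into itself. With $M=|\beta|+|\dot Q-V|+|\dot V+G|$ we are left with
\[
\im\left\langle\xi,\ (\dot Q-V)\Phi'-i(\dot V+G)x\Phi-\dd\Phi[-i\beta]-i\hat\Gamma\Phi\right\rangle=O\big(\|\eta\|(\|\eta\|+\Gamma+M)\big).
\]
Nondegeneracy gives $M=O(\Gamma+W)$, so the right side is $O(W+\Gamma^2)$.

For $\xi=ix\Phi$ the coupling drops out, because $x\hat\Gamma$ is Hermitian. This gives the equation for $\dot Q$. The choice $\xi=\dd\Phi[b]$ gives $\beta_\pm=\partial h/\partial z_\pm^*+O(W+\Gamma^2)$, where $h=\langle\Phi,\hat\Gamma\Phi\rangle=\Gamma\kappa\,\re Y$ and $\kappa$ is regarded as a function of $N_\pm$. Hence
\[
i\dot Y=\left[\omega_--\omega_+-\Omega+K\dot Q+\Gamma\left(\partial_{N_-}\kappa-\partial_{N_+}\kappa\right)\re Y\right]Y+\tfrac12\Gamma\kappa\,(N_+-N_-)+O(W+\Gamma^2).
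\]
Inserting $N_-=n+O(W)$, $N_+=1-n+O(W)$ and \eqref{detuning} yields \eqref{Y}.
\end{proof}

Where $Y\ne0$ we write $Y=-|Y|e^{-i\theta}$, so that $\theta=0$ minimizes the coupling energy. The real part of $i\dot Y/Y$ gives
\begin{equation}\label{theta}
\dot\theta=f''(m)y-\Gamma\left[\kappa'(n)|Y|+\frac{\kappa(n)(1-2n)}{2|Y|}\right]\cos\theta+O\!\left(D+\frac{W+\Gamma^2}{|Y|}\right).
\end{equation}
Combining this with \eqref{E}, we find
\begin{equation}\label{master}
\frac{\dd}{\dd m}(E+\dot m\theta)=\dot\theta-f''(m)y+\theta\,\frac{\dd\dot m}{\dd m}.
\end{equation}
This is our central identity. The leading term of $\dot\theta$ cancels in it, and no factor $1/G$ appears although the derivative is taken with respect to the slow clock $m$. The last term is $O(G|\theta|)$, and it vanishes in the ideal model.

\subsection{III.2 The cycle of the engine}

\subsubsection{(a) Approach}

Initially $n$ and $W$ are $O(\Gamma^2)$, and so is $F$. Since $F$ never increases,
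\begin{equation}\label{apriori0}
f(n)-\lambda n+W\le\Gamma|Z|+C\Gamma^2\le\Gamma\sqrt n+C\Gamma^2
\end{equation}
at all times. With $\lambda_+=\max(\lambda,0)$, Young's inequality gives
\begin{equation}\label{apriori}
n^2+W\le C\left(\lambda_+^2+\Gamma^{4/3}\right),\qquad\text{and}\qquad n\le C\Gamma^2/\lambda^2\ \text{ for }\lambda<0 .
\end{equation}
This proves Theorem~\ref{T1}(i), and it shows that the Lemma applies as long as $\lambda_+$ is small.

Let $k=f''(0)$, and rescale by
\begin{equation}\label{scaling}
\lambda=(KG)^{1/2}\tau,\qquad Y=(KG)^{1/4}k^{-1/2}a,\qquad \mu=\frac{\Gamma\kappa(0)\sqrt k}{2(KG)^{3/4}} .
\end{equation}
In the ideal model this $\mu$ is \eqref{mu}. From \eqref{static}, \eqref{Y} and \eqref{apriori} we obtain
\begin{equation}\label{scaled}
i\frac{\dd a}{\dd\tau}=(|a|^2-\tau)a+\mu+r,\qquad |r|\le CG^{-3/4}\left(\lambda_+^2+\Gamma^{4/3}\right).
\end{equation}

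Suppose that $G\to0$ and that $\mu$ has a finite limit, so that $\Gamma\le CG^{3/4}$. On bounded intervals of $\tau$ the function $a$ is then bounded and $r=O(G^{1/4})$, while $|a|\le C/|\tau|$ for $\tau<0$. By the Arzel\`a-Ascoli theorem, subsequences converge to solutions of \eqref{AR}, which therefore exist. Any two such solutions obey $\dd|a-\tilde a|/\dd\tau\le C\tau^{-2}|a-\tilde a|$ near $-\infty$, so they coincide by Gronwall's inequality. Thus $a$ converges locally uniformly to $a_\mu$, taken at the limiting $\mu$.

By \eqref{static}, $kn/\sqrt{KG}$ likewise converges to $|a_\mu|^2$, and by \eqref{apriori} it is at most $C/(1+\tau^2)$ for $\tau\le0$. Integrating \eqref{F} therefore gives
\begin{equation}\label{Elimit}
\frac{kE}{KG}\to\mathcal E(\tau)\qquad\text{for each }\tau\ge0 .
\end{equation}

\subsubsection{(b) Ignition}

Under the hypotheses of Theorem~\ref{T1} we have $G\le C\Gamma^{4/3}$. We first show that at some $m_1$ with $0\le m_1\le C\Gamma^{2/3}$ the energy $E_1=E(m_1)$ satisfies
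\begin{equation}\label{ignited}
E_1\le-4KG/k\qquad\text{and}\qquad E_1\le-c\Gamma^{4/3}.
\end{equation}
For a fixed capturing $\mu$ this follows from \eqref{Elimit}.

For $\mu\ge7$ we need an argument that is uniform as $\mu\to\infty$. Let $s=(4\mu)^{1/3}$, and let $o(1)$ denote terms that vanish with $\Gamma$, uniformly in $\mu$. For $\tau\le0$ we have $|r|\le C\mu\Gamma^{1/3}$. Equations \eqref{static} and \eqref{apriori0} also give $\frac k2|Y|^4\le\Gamma\kappa(0)|Y|+O(\Gamma^{5/3})$, so that $|a|\le s[1+o(1)]$.

We multiply \eqref{scaled} by $(s^2-\tau)^{-2}$ and integrate from the initial time, when $-\tau\asymp s^2\Gamma^{-2/3}$, to $\tau=0$. We integrate the derivative by parts, and apply the Cauchy-Schwarz inequality to the first term on the right. The result is
\[
\frac{\mu}{s^2}\le[1+o(1)]\left[\frac2{s^3}+\frac1s\left(\int|a|^2\dd\tau\right)^{1/2}\right].
\]
Since $\mu=s^3/4$ and $s^4>85$, this implies
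\[
\int|a|^2\dd\tau\ge s^4\left[\tfrac14-\tfrac2{85}-o(1)\right]^2\ge\frac{s^4}{20}.
\]
Now $KGs^4\asymp\Gamma^{4/3}$, $n\ge|Y|^2$, and $E=F$ at $m=0$. Equation \eqref{F} therefore gives $E\le-KGs^4/(21k)$ at $m=0$, which proves \eqref{ignited} with $m_1=0$.

Next we show that $E$ stays negative up to $m_2=R\Gamma^{2/3}$, for any large fixed $R$, once $\Gamma$ is small enough. In this paragraph constants may depend on $R$. By \eqref{apriori} we have $|Y|\le C\Gamma^{1/3}$ and $D+W\le C\Gamma^{4/3}$. As long as $E\le E_1/8$, Eqs.~\eqref{E} and \eqref{static} force $-\re Y\ge c\Gamma^{1/3}$. Hence $|\theta|<\pi/2$ and $\cos\theta\ge c$. By \eqref{theta}, the right side of \eqref{master} is then at most $-c\Gamma^{2/3}+C\Gamma<0$. Thus $E+\dot m\theta$ decreases, and
\[
E\le E_1+\pi[1+o(1)]\,KG/k\le E_1/5 .
\]
This is stronger than the assumed bound $E\le E_1/8$, so by continuity it holds up to $m_2$.

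\subsubsection{(c) The climb}

We define
\begin{equation}
B(m)=\Gamma\kappa(m)\sqrt{m(1-m)},\qquad U=B(1-\cos\theta),\qquad \ell=\min(m,1-m),\qquad \delta=\Gamma^{4/3}.
\end{equation}
Here $U$ is the potential energy of the pendulum that describes the resonance. For $\ell\ge m_2$ the ratio $\epsilon=\delta/B\asymp\Gamma^{1/3}\ell^{-1/2}$ is at most $CR^{-1/2}$. Until we fix $R$ below, constants are independent of it.

Suppose that $E\le B$ and $|\theta|\le\pi$. Then \eqref{E} gives $D+W\le CB+\Gamma\sqrt{|y|}$, and hence
\begin{equation}\label{small}
D+W\le CB,\qquad |y|+\sqrt W\le C\sqrt B\le C\epsilon\ell .
\end{equation}
It follows that $|Y|^2=m(1-m)[1+O(\epsilon)]$ and $\Gamma Z=-Be^{-i\theta}+O(\delta)$. Since $\dot m=O(\delta)$, Eqs.~\eqref{E}, \eqref{balance} and \eqref{theta} become
\begin{align}
E+B&=D+W+U+O(\delta),\label{p1}\\
\dot y&=-B\sin\theta+O(\delta),\label{p2}\\
\dot\theta&=f''(m)y-B'\cos\theta+O\!\left(\frac\delta\ell+\frac{D+W}{\sqrt\ell}\right).\label{p3}
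\end{align}

For $m_2\le m\le1/2$ we use the Lyapunov function
\begin{equation}\label{Lyap}
\Lambda=E+B+\dot m\theta+\frac{\dot m}{8m}\,y\sin\theta+C_1\delta .
\end{equation}
The term with $y\sin\theta$ accounts for the equipartition of the pendulum's energy; similar cross terms are used for finite-dimensional autoresonance \cite{KS}. Both terms containing $\dot m$ are $O(\delta)$. We can therefore choose $C_1$ so that $\Lambda\ge E+B$ and $\Lambda\ge D+W+U$, with or without the cross term. In particular $\Lambda\le3B/2$ implies $E\le B/2$ and $|\theta|\le2\pi/3$, so our supposition persists as long as $\Lambda\le3B/2$.

Equations \eqref{master} and \eqref{p3} give
\begin{equation}\label{d1}
\frac{\dd}{\dd m}(E+B+\dot m\theta)=\frac{B'}B\,U+O\!\left(\frac\delta\ell+\frac{\Lambda}{\sqrt\ell}\right).
\end{equation}
By \eqref{small}, each of $|y|^3$, $|yB'|$, $|y|\delta/m$ and $|y|B/\sqrt m$ is $O(\delta)$. Hence \eqref{p2} and \eqref{p3} give
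\begin{equation}
m\frac{\dd}{\dd m}\left(\frac{\dot m}{m}\,y\sin\theta\right)=2D\cos\theta-B\sin^2\theta+O(\delta).
\end{equation}
We also have $mB'/B=1/2+O(m)$ and $B\sin^2\theta=2U-U^2/B$. Together these relations yield
\[
m\frac{\dd\Lambda}{\dd m}\le\frac{U+D}4+\frac{U^2}{8B}+C\sqrt m\,\Lambda+C\delta .
\]
For the relative excitation $\rho=\Lambda/B$ this means
\begin{equation}\label{logistic}
m\frac{\dd\rho}{\dd m}\le-\frac\rho4+\frac{\rho^2}8+C\sqrt m\,\rho+\frac{C}{\sqrt R}\left(\frac{m_2}m\right)^{1/2}.
\end{equation}

Since $E(m_2)<0$, we start with $\rho\le1+CR^{-1/2}$. While $\rho\le3/2$, the first two terms on the right of \eqref{logistic} sum to at most $-\rho/16$, so Gronwall's inequality gives
\begin{equation}\label{first}
\rho\le\left(1+CR^{-1/2}\right)e^{C\sqrt m}\,(m_2/m)^{1/16}.
\end{equation}
We now fix $R$ so that the first factor is below $5/4$. The maximum of the remaining factors on $[m_2,1/2]$ tends to $1$ as $\Gamma\to0$. Thus $\rho$ never reaches $3/2$.

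Equation \eqref{first} also shows that $\int\rho\,\dd m/m\le C$. We may therefore treat $\rho/8$ in \eqref{logistic} as an integrable coefficient, and apply Gronwall's inequality again. This gives $\rho\le C(m_2/m)^{1/4}$, that is,
\begin{equation}
\Lambda\le C\Gamma^{7/6}m^{1/4}\qquad\text{for }m_2\le m\le1/2 .
\end{equation}

For $m\ge1/2$ we drop the cross term from \eqref{Lyap}. Now $B'/B$ is bounded above, so \eqref{d1} gives $\dd\Lambda/\dd m\le C\Lambda/\sqrt\ell+C\delta/\ell$. Hence
\[
\Lambda\le C\left(\Gamma^{7/6}+\delta\,|\ln\Gamma|\right)\le C\Gamma^{7/6}.
\]
This stays below $B\asymp\Gamma\sqrt\ell$ until $m_*=1-C_2\Gamma^{1/3}$, if $C_2$ is large enough. Since $D+W\le\Lambda$, we have proved \eqref{climb} for $m_2\le m\le m_*$. For $m\le m_2$ it follows from \eqref{apriori}.

Finally we integrate $\dot Q=P_c(m)+Ky+O(\Gamma^{7/6})$. By \eqref{E} the contribution of $y$ to the work is minus the change in $E$, which is $O(\Gamma)$. Therefore
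\begin{equation}\label{workgen}
G\,[Q(T)-Q(T_0)]=\frac1K\int_0^m P_c(u)f''(u)\,\dd u+O(\Gamma),
\end{equation}
which is \eqref{work} in the ideal model.

\subsubsection{(d) Exhaustion}

The exit from the resonance needs only the exact law \eqref{F}. Put $\bar n=1-n$ and $\sigma=\lambda-f'(1)$. Then $\bar F=F+\lambda-f(1)$ satisfies
\[
\bar F=\bar f+\sigma\bar n+W+\Gamma\,\re Z,\qquad \frac{\dd\bar F}{\dd\sigma}=\bar n,
\]
where $\bar f=f(n)-f(1)+f'(1)\bar n\asymp\bar n^2$. At $m_*$ we have $\sigma=-\sigma_0$ with $\sigma_0\asymp\Gamma^{1/3}$, and $\bar F=O(\sigma_0^2)$. At all later times
\begin{equation}\label{exit}
(\sigma+2\sigma_0)\bar n+W=\bar F+2\sigma_0\bar n-\bar f-\Gamma\,\re Z\le\bar F+C_3\sigma_0^2
\end{equation}
for a suitable $C_3$. Since $W\ge0$, it follows that $(\bar F+C_3\sigma_0^2)/(\sigma+2\sigma_0)$ never increases. It thus stays below $C\sigma_0$, and \eqref{exit} gives $\bar n\le C\sigma_0$ and $W\le C\sigma_0(\sigma+2\sigma_0)$. This completes the proof of Theorem~\ref{T1}.\qed

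\subsubsection{(e) Failed ignition}

We first check that every $\mu\le1/7$ is escaping. Equation \eqref{AR} gives
\[
a_\mu(\tau)=-i\mu\int_{-\infty}^\tau\dd t\,\exp\left[-i\int_t^\tau\dd u\,\left(|a_\mu(u)|^2-u\right)\right],\qquad \left|\frac{\dd|a_\mu|^2}{\dd\tau}\right|\le2\mu|a_\mu| .
\]
Van der Corput's lemma \cite{Stein} states that $|\int e^{i\varphi}|\le8/\sqrt{\inf|\varphi''|}$ on any interval. As long as $2\mu|a_\mu|\le1/2$, it gives $|a_\mu|\le8\sqrt2\,\mu$. Since $16\sqrt2\,\mu^2<1/2$, this bound persists for all $\tau$.

Now assume the hypotheses of Theorem~\ref{T2}, so that $\Gamma\le CG^{3/4}$. Let $\nu$ be $\sqrt G$ plus the largest value of $n$ attained so far. Let $\lambda_1=\tau_1\sqrt{KG}$, with $\tau_1$ large and fixed. The convergence in (a) shows that eventually $\nu(\lambda_1)\le C\sqrt G$. Here and in the next estimates $C$ is independent of $\tau_1$, because $a_\mu$ is bounded.

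For $\lambda\ge\lambda_1$ we work under the condition
\begin{equation}\label{boot}
\nu\le\frac{\lambda}{2\max f''},
\end{equation}
which holds at $\lambda_1$. It implies that $\Delta=\lambda-f'(n)\ge\lambda/2$. From \eqref{apriori0} we have $W\le C\lambda\nu$, so \eqref{balance} and \eqref{Y} give
\[
\dot n=-\Gamma\kappa\,\im Y+O\big(\Gamma\sqrt{\lambda\nu}\big),\qquad \re\dot Y=-\Delta\,\im Y+O(\lambda\nu),\qquad |\dot\Delta|\le C\left(G+\Gamma\sqrt\nu\right).
\]
The oscillating term $\im Y$ cancels in the derivative of $\tilde n=n-\Gamma\kappa(n)\,\re Y/\Delta$. Using $|Y|\le\sqrt\nu$ and $\sqrt G\le\nu\le C\lambda$, we find
\[
|\tilde n-n|\le C\frac{\sqrt G\,\nu}{\lambda},\qquad \left|\frac{\dd\tilde n}{\dd\lambda}\right|\le C\left(G^{-1/4}\sqrt{\lambda\nu}+\frac{\sqrt G\,\nu}{\lambda^2}\right).
\]
Since $\nu$ is nondecreasing, integration yields
\[
\nu\le C\sqrt G+C\nu/\tau_1+CG^{-1/4}\lambda^{3/2}\sqrt\nu .
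\]
For large $\tau_1$ this gives $\nu\le C(G^{1/2}+G^{-1/2}\lambda^3)$. That bound improves on \eqref{boot} for $\lambda_1\le\lambda\le cG^{1/4}$, if $\tau_1$ is large and $c$ is small. It therefore holds throughout this interval, which proves \eqref{fail}.

At the end of the interval $-y\asymp G^{1/4}$, and so $E\ge D-\Gamma\ge c\sqrt G$. By \eqref{E}, $E$ increases as long as $y<0$. A return to the critical speed requires $\lambda=f'(n)$, that is, $y=0$. At the first such time $D=0$ and $W\ge E-\Gamma\ge c\sqrt G$. This completes the proof of Theorem~\ref{T2}.\qed

\section{IV. More general active solitons}

\subsection{IV.1 Other loads}

\subsubsection{(a) Starting with a push}

A soliton that cannot start by itself may still run if it is prepared inside the resonance. In the daemon model it can do so only where the washboard has local minima \cite{Daemon,EA}. The next theorem shows that, at weak coupling, the field attains this limit and cannot exceed it. We take the ideal model with
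\begin{equation}
G=g\,\frac{K\Gamma_K}{2},\qquad m_\pm=\frac{1\pm\sqrt{1-g^2}}2,
\end{equation}
for fixed $0<g<1$. Then $B>\dot m$ precisely for $m_-<m<m_+$. On this interval we define $\theta_*(m)=-\arcsin(\dot m/B)$.

\begin{theorem}[Heavy loads]\label{T3}
Fix $0\le m_a<m_b\le1$ and let $\Gamma\to0$.

(i) If $m_-<m_a$ and $m_b<m_+$, an exact soliton prepared with $n=m_a$, $P=P_c$ and $\theta=\theta_*(m_a)$ satisfies $(P-P_c)^2+W=O(\Gamma^{3/2})$ until $m=m_b$.

(ii) If any family of solutions has $W\to0$ at $m_a$, and $P-P_c\to0$ uniformly on $[m_a,m_b]$, then $m_-\le m_a$ and $m_b\le m_+$.
\end{theorem}

The supremum of the fuel fractions that can be used in one steady climb is therefore $\sqrt{1-g^2}$.

\begin{proof}
(i) Constants may now depend on $g$, $m_a$ and $m_b$. While $E\le B$ we have $|y|+\sqrt W\le C\sqrt\Gamma$, and so $\Gamma Z=-Be^{-i\theta}+O(\Gamma^{3/2})$. Near $\theta_*$ the washboard potential
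\[
U_*=B(\cos\theta_*-\cos\theta)+\dot m(\theta-\theta_*)
\]
is comparable to $\Gamma(\theta-\theta_*)^2$. With $j=(B'/B)\tan\theta_*$ we define
\[
\Lambda_*=E+B\cos\theta_*+\dot m(\theta-\theta_*)+j\dot my=D+W+U_*+O(\Gamma^{3/2}).
\]
Equations \eqref{theta} and \eqref{master}, together with $\dot y=-B(\sin\theta-\sin\theta_*)+O(\Gamma^{3/2})$, give
\[
\frac{\dd\Lambda_*}{\dd m}=B'(\cos\theta_*-\cos\theta)-jB(\sin\theta-\sin\theta_*)+O(D+W+\Gamma^{3/2}).
\]
The terms linear in $\theta-\theta_*$ cancel, so the right side is $O(D+W+U_*+\Gamma^{3/2})$. Since $\Lambda_*(m_a)=0$, Gronwall's inequality gives $D+W+U_*=O(\Gamma^{3/2})$. This keeps $\theta$ near $\theta_*$ and $E$ below $B$, so the estimate holds up to $m_b$.

(ii) By \eqref{E} we have $E\to0$ uniformly, and hence $W\to0$. Equations \eqref{balance} and \eqref{static} then give $\dd n/\dd m\le B/\dot m+o(1)$, where $B/\dot m=2\sqrt{m(1-m)}/g$. We integrate over any subinterval and use $n-m\to0$. It follows that $B/\dot m\ge1$ throughout $[m_a,m_b]$.
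\end{proof}

\subsubsection{(b) Braking}

None of our estimates involves the size or the sign of $\Omega$. For $\Omega<0$ the initial state \eqref{initial} has an empty depot, and $P_c$ is negative. Theorem~\ref{T1} then describes a falling soliton that locks to the speed $|\Omega|/K$, and fills its depot almost completely with the potential energy it loses. This proves, for a single helical coupling, the braking effect that Ref.~\cite{EA} found numerically with a coupling that has three resonances.

\subsection{IV.2 Unequal scattering lengths}

With the interaction constants $A$ and $A'$ of \cite{EA}, the unperturbed energy is
\begin{equation}
H_0=\frac12\int\dd X\left(|\Psi'|^2-|\Psi_+|^4-2A'|\Psi_+|^2|\Psi_-|^2-A|\Psi_-|^4\right).
\end{equation}
The solitary wave now changes both its shape and its critical speed as it spends its fuel.

\begin{theorem}[Robustness]\label{T4}
For each $K>0$ there is a neighborhood of $A=A'=1$, independent of $\Gamma$, $G$ and $\Omega$, in which (R1)--(R4) hold. Wherever they hold, so do Theorems~\ref{T1} and~\ref{T2}, with $\mu$ given by \eqref{scaling}, with $m$ defined by $f'(m)=\lambda$ and continued linearly outside $[0,1]$, and with the work given by \eqref{workgen}. The critical speed is $P_c(0)$ at launch, and afterwards
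\begin{equation}\label{speed}
P_c(m)=\frac{\Omega-e'(m)}K=\frac{\Omega+\omega_+-\omega_-}{K}.
\end{equation}
\end{theorem}

\begin{proof}
The arguments of section III used only (R1)--(R4), so it remains to verify them. For (R1) we must solve
\begin{align*}
-\tfrac12\phi_+''-(N_+\phi_+^2+A'N_-\phi_-^2)\phi_+&=\omega_+\phi_+,\\
-\tfrac12\phi_-''-(A'N_+\phi_+^2+AN_-\phi_-^2)\phi_-&=\omega_-\phi_-,
\end{align*}
with $\|\phi_\pm\|_2=1$. We work with real even functions in $H^2$, weighted by $\cosh(x/4)$. At $A=A'=1$ and $N_++N_-=1$ the linearized problem is Fredholm of index zero. Its kernel consists of functions $\xi_\pm\perp\phi$ and numbers $\alpha_\pm$ with
\[
L_-\xi_\pm-2\phi^2(N_+\xi_++N_-\xi_-)=\alpha_\pm\phi .
\]
Subtracting the two equations gives $L_-(\xi_+-\xi_-)=(\alpha_+-\alpha_-)\phi$. Pairing with $\phi$ shows that $\alpha_+=\alpha_-$, and then $\xi_+=\xi_-=\xi$. What remains is $L_+\xi=\alpha_+\phi$, so that $\langle\xi,L_+\xi\rangle=0$. Since $\xi\perp\phi,x\phi$, Weinstein's inequality gives $\xi=0$, and $\alpha_\pm=0$.

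This argument includes the end points $N_\pm=0$. The implicit function theorem thus gives (R1) uniformly along the segment, with higher regularity supplied by the equations themselves. Properties (R3) and (R4) persist by continuity and compactness, and so does the local estimate \eqref{coercive}, which uses only (R1) and (R3).

For (R2), consider a normalized field with $H_0\le e(n)+\varepsilon$. It is bounded in $H^1$ by the Gagliardo-Nirenberg inequality. Its energy in the ideal model is therefore at most $-1/24+\varepsilon+C(|A-1|+|A'-1|)$. If these corrections are small, (R2) for the ideal model places the field close to the soliton family, where \eqref{coercive} applies. Hence $H_0-e(n)\ge P^2/2+c\|\eta\|^2$, which proves (R2).
\end{proof}

Equation \eqref{speed} expresses the running speed through the chemical potentials of the true solitary wave. It thereby includes the changes of width which Ref.~\cite{EA} identified as the cause of the error in its fixed-width approximation.

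\section{V. Conclusion}

We have proved that a bright vector soliton with a weak helical Rabi coupling works as an active particle in Gross-Pitaevskii theory. Under every load satisfying \eqref{load} it starts by itself, climbs at the critical speed, and converts almost all of its spin energy into work while remaining close to an exact soliton. The largest load that permits this start scales as $\Gamma^{4/3}$. At a fixed fraction $g$ of the stall force the soliton needs a push, and it can then use a fuel fraction approaching $\sqrt{1-g^2}$. The ignition results survive a small but finite change of the scattering lengths.

Several questions remain open. We have not computed how small $\Gamma$ must be, or how far $A$ and $A'$ may depart from $1$, and we do not claim that the error exponents in Theorem~\ref{T1} are optimal. Between $\mu=1/7$ and $\mu=7$ our theorems refer the field to the ordinary differential equation \eqref{AR}, whose transition at $0.41$ we quote from published numerics. We have not determined how much of the soliton breaks up long after a failed ignition. Couplings with several wave numbers lack the exact momentum balance in \eqref{balance}, and will need a further argument.

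\begin{thebibliography}{99}

\bibitem{EA} T. Eichmann and J. R. Anglin, \emph{An atomic bright vector soliton as an active particle}, arXiv:2104.15089.

\bibitem{Daemon} L. Gilz, E. Thesing, and J. R. Anglin, Phys. Rev. E \textbf{94}, 042127 (2016).

\bibitem{Separatrix} T. Eichmann, E. P. Thesing, and J. R. Anglin, \emph{Engineering separatrix volume as a control technique for dynamical transitions}, arXiv:1808.06668.

\bibitem{Environment} D. M. Fieguth, T. Schlachter, D. Brady, and J. R. Anglin, Phys. Rev. E \textbf{106}, 044201 (2022).

\bibitem{Hungry} S. Bienewald, D. M. Fieguth, and J. R. Anglin, arXiv:2503.22416.

\bibitem{Xu} Y. Xu, Y. Zhang, and B. Wu, Phys. Rev. A \textbf{87}, 013614 (2013).

\bibitem{Wen} L. Wen \emph{et al.}, \emph{Motion of solitons in one-dimensional spin-orbit-coupled Bose-Einstein condensates}, arXiv:1609.02164.

\bibitem{Fajans} J. Fajans, E. Gilson, and L. Friedland, Phys. Plasmas \textbf{6}, 4497 (1999).

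\bibitem{Kalyakin} L. A. Kalyakin, Russian Math. Surveys \textbf{63}, 791 (2008).

\bibitem{Batalov} S. V. Batalov, A. G. Shagalov, and L. Friedland, \emph{Autoresonant excitation of Bose-Einstein condensates}, arXiv:1711.05020.

\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. \textbf{250}, 613 (2004).

\bibitem{HZ} J. Holmer and M. Zworski, J. Mod. Dyn. \textbf{1}, 689 (2007).

\bibitem{BM} D. Bambusi and A. Maspero, Commun. Math. Phys. \textbf{344}, 155 (2016).

\bibitem{GG} Z. Gang and P. Grech, \emph{An adiabatic theorem for the Gross-Pitaevskii equation}, arXiv:1508.02351.

\bibitem{BS} S. Bachmann and S. Schraven, \emph{Nonlinear adiabatic theorem for the Gross-Pitaevskii equation}, arXiv:2611.02231.

\bibitem{Weinstein} M. I. Weinstein, SIAM J. Math. Anal. \textbf{16}, 472 (1985).

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).

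\bibitem{Grosfeld} E. Grosfeld and L. Friedland, Phys. Rev. E \textbf{65}, 046230 (2002).

\bibitem{Barth} I. Barth, L. Friedland, O. Gat, and A. G. Shagalov, arXiv:1104.3296.

\bibitem{CL} T. Cazenave and P.-L. Lions, Commun. Math. Phys. \textbf{85}, 549 (1982).

\bibitem{KS} L. A. Kalyakin and O. A. Sultanov, Differ. Equ. \textbf{49}, 267 (2013).

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Ch.~VIII, Sec.~1.2.

\end{thebibliography}

\end{document}
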